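# Locally isotropic K₁ is abelian over semilocal rings and nilpotent-by-abelian in finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any reductive group scheme of local isotropic rank at least 2. We prove that $K_1^G(R)$ is abelian for every semilocal ring $R$. Over a ring of Bass–Serre dimension $d$, the commutator subgroup of $K_1^G$ is therefore nilpotent of class at most $d$. We also show that the Kneser–Tits property passes from fields to arbitrary semilocal rings.

## 1. Introduction

Let $G$ be a reductive group scheme over a commutative ring $K$. It has *local isotropic rank $\ge2$* if, for each maximal ideal $\mathfrak m$, every nontrivial semisimple normal subgroup of $G_{K_{\mathfrak m}}$ contains $\mathbb G_m^2$. Extending Petrov–Stavrova [PS], Voronetsky [V1] constructed a normal elementary subgroup $E_G(K)$ for such $G$. Put $K_1^G(K)=G(K)/E_G(K)$.

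The *Bass–Serre dimension* $\delta(K)$ is the least $d$ such that $\operatorname{Max}K$ is a finite union of Noetherian subspaces of dimension $\le d$.

### Previous results

Bak [Ba] proved that $K_1$ of $\mathrm{GL}_n$, $n\ge3$, is nilpotent-by-abelian when $\delta(K)<\infty$. This was extended to Chevalley and unitary groups in [HV, H, BHV, YT].

The best general result is Voronetsky's [V2]. Assume that $\delta(K)<\infty$, and that $K$ contains a field if the Tits index $E_{8,2}^{78}$ occurs. Then $K_1^G(K)$ is hypoabelian. It is solvable if, in addition, $G$ has a global isotropic pinning of rank $\ge2$, or is simple of classical non-trialitarian type.

His later paper [V3] proves solvability for simple groups of isotropic rank $\ge2$ over connected semilocal rings. It requires a field for both ${}^2E_{6,2}^{16''}$ and $E_{8,2}^{78}$. Those two cases rest on Gille–Stavrova [GS, Cor. 6.11], who prove $K_1^G=1$ for many simply connected groups over semilocal rings containing a field.

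### New results

**Theorem A.** *Let $G$ be a reductive group scheme of local isotropic rank $\ge2$ over a semilocal ring $R$. Then $K_1^G(R)$ is abelian.*

**Theorem B.** *Let $G$ be a reductive group scheme of local isotropic rank $\ge2$ over a ring $K\neq0$ with $d=\delta(K)<\infty$. Then the commutator subgroup of $K_1^G(K)$ is nilpotent of class at most $d$. In particular, $K_1^G(K)$ is solvable of derived length at most $1+\lceil\log_2(d+1)\rceil$.*

Theorem B removes all the extra hypotheses from the main theorem of [V2] and strengthens its conclusion to that of Bak's theorem. Theorem A solves Problems 2, 3 and 4 of [V2, §10]. The nilpotency class of $\mathrm{SL}_n(K)/E_n(K)$ is unbounded as the dimension grows [Ba, Cor. 7.4].

A parabolic subgroup $P$ is *strictly proper* if it is proper in every simple factor of every geometric fibre. Choose an opposite parabolic. Write $L$ for the common Levi subgroup and $U^\pm$ for the unipotent radicals, and put $E_P(R)=\langle U^+(R),U^-(R)\rangle$.

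**Theorem C.** *Let $G$ be a simply connected semisimple group scheme over $K$.*

1. *Let $K$ be Noetherian. Suppose that either $G$ has local isotropic rank $\ge2$ and $E=E_G$, or $G$ has a strictly proper parabolic $P$ and $E=E_P$. If $G(F)=E(F)$ for every field $F$ over $K$, then $G(R)=E(R)$ for every semilocal $K$-algebra $R$.*
2. *Suppose that $G$ has local isotropic rank $\ge 2$, and that all its geometric simple factors have type $B$, $C$, $D_4$, $E$, $F$ or $G$. Then $K_1^G(R)=1$ for every semilocal $K$-algebra $R$. If $\delta(K)<\infty$, then $K_1^G(K)$ is nilpotent of class at most $\delta(K)$.*

Part 1 allows isotropic rank one and mixed characteristic.

The main tool is a Noetherian induction (§3). Types $A$ and $D$ need two further ingredients: injective stability for locally isotropic groups, and a Whitehead lemma for similitudes (§6).

## 2. Preliminaries

Write $G(R,I)=\ker(G(R)\to G(R/I))$, and $J(R)$ for the Jacobson radical. We use the following known facts. Whenever $E_G$ occurs, $G$ has local isotropic rank $\ge2$.

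**(F1)** $E_G$ is a normal subgroup functor, compatible with base change and with finite products of rings. It is generated by the image of a morphism $\mathbb A^N\to G$. Hence it commutes with filtered colimits and preserves surjections of rings [V1, Thm 2; V2, §4]. The functor $E_P$ also commutes with finite products and filtered colimits and preserves surjections.

**(F2)** If $P$ is strictly proper, then $E_G=E_P$ [V1, Thm 3]. Over a semilocal ring, in any isotropic rank, there is the Gauss decomposition $G(R)=E_P(R)L(R)$. In particular $E_P(R)$ is normal [SGA3, XXVI, 5.2].

**(F3)** $E_G$ is the image of $E_{G^{sc}}$, where $G^{sc}$ is the simply connected cover of the derived group. Elementary subgroups are compatible with products of groups and with finite étale Weil restriction [V2, Lemma 3, Thm 3].

**(F4)** Let $G^i(K)$ consist of the elements that become elementary over every $K$-algebra of Bass–Serre dimension $\le i$. Then $[G^0(K),G^i(K)]\subseteq G^{i+1}(K)$ for $i\ge0$. This is [V2, Thm 6], proved by Bak's localization–completion method. Dimension $\le0$ means semilocal.

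A semilocal algebra over a Noetherian ring is a filtered union of semilocalizations of finitely generated subalgebras. A reductive group and its Zariski-local split tori descend to one of these. So Theorem A and the semilocal assertions of Theorem C reduce to Noetherian semilocal rings.

In the rest of §2 and in §3, $E$ denotes either $E_G$, or $E_P$ with $P$ strictly proper.

### The $s$-adic topology

Let $R$ be Noetherian and $s\in R$. Give $R_s$ the ring topology in which the images of the $s^nR$ form a basis at $0$. This topologizes $Y(R_s)$ for affine $R_s$-schemes $Y$ of finite type, and morphisms are continuous.

For large $n$, the map $s^nR\to R_s$ is injective. We then identify $G(R,s^nR)$ with its image in $G(R_s)$. These images form a basis of neighbourhoods of $1$. Thus *an element of $G(R_s)$ close enough to $1$ is regarded as an element of $G(R)$.*

**Lemma 2.1 (dilation).** *If $E=E_P$, assume $s\in J(R)$. Let $Y$ be an affine $R_s$-scheme of finite type and $y_0\in Y(R_s)$. Let $\varphi\in E(\mathcal O(Y))$ satisfy $\varphi(y_0)=1$. Then $\varphi(y)\in E(R)$ for all $y\in Y(R_s)$ close enough to $y_0$.*

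*Proof.* For $E_G$ this is known. Let $s^\infty R$ be the pro-ideal $(s^nR)_n$. The morphism $\varphi$ maps $Y(s^\infty R)$ into the relative group $E_G(R_s,s^\infty R)$. This group equals $E_G(R,s^\infty R)\subseteq E_G(R)$ by [V2, Thm 5 and the proof of Lemma 5]. The lemma is that inclusion written without pro-objects.

Now let $E=E_P$. Let $\Theta$ be the set of $x\in G(R_s)$ such that, for all $g$ close enough to $1$,
$$g\in E(R)\iff xgx^{-1}\in E(R).$$
It is a subgroup containing the image of $E(R)$.

Let $\lambda$ be a cocharacter defining $(P,L)$, for example the sum of the coroots of the roots of $U^+$. Since $s\in J(R)$, each $g$ close to $1$ equals $u^-lu^+$ with all three factors close to $1$. Conjugation by $\lambda(s)$ fixes $l$ and keeps $u^\pm$ close to $1$, hence in $U^\pm(R)$. For $x=\lambda(s)$, both conditions above are therefore equivalent to $l\in E(R)$. So $\lambda(s)\in\Theta$.

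Every element of $U^\pm(R_s)$ is conjugate into the image of $U^\pm(R)$ by a power of $\lambda(s)$. Hence $E(R_s)\subseteq\Theta$.

Write $\varphi=\prod u_j$ with $u_j\colon Y\to U^\pm$. Then $\varphi(y)=\varphi(y)\varphi(y_0)^{-1}$ is a product of conjugates of the elements $u_j(y)u_j(y_0)^{-1}$ by fixed elements of $E(R_s)$. For $y$ close to $y_0$, all these conjugates lie in $E(R)$. ∎

The next lemma is a variant of the henselian invariance in [GS].

**Lemma 2.2.** *If $G$ is semisimple and simply connected and $I\subseteq R$ is a nilpotent ideal, then $G(R,I)\subseteq E(R)$.*

*Proof.* Since $E$ preserves surjections, we may assume $I^2=0$. Let $R[\tau]$ be the ring of dual numbers, and put
$$\mathfrak e(R)=\{v\in\operatorname{Lie}(G_R):1+\tau v\in E(R[\tau])\}.$$
This is an $R$-submodule. Since $G(R,I)=\operatorname{Lie}(G_R)\otimes I$, the substitutions $\tau\mapsto x\in I$ reduce us to proving $\mathfrak e(R)=\operatorname{Lie}(G_R)$.

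The map $\mathfrak e(R)\to\mathfrak e(R/\mathfrak m)$ is onto: lift an element to $e(\tau)\in E(R[\tau])$ and take $e(\tau)e(0)^{-1}$. By Nakayama's lemma we may assume that $R=k$ is a field and $E=E_P$.

Now $\mathfrak e$ contains $\operatorname{Lie}U^+$, and it is $G(k)$-stable by (F2). Every root, absolute or relative, is Weyl conjugate to a dominant root. Dominant roots occur in $U^+$, because $P$ is strictly proper.

If $k$ is infinite, $G(k)$ is Zariski dense, so $\mathfrak e_{\bar k}$ is a $G$-submodule. It therefore contains all root spaces and their brackets. These span the Lie algebra, since $G$ is simply connected.

If $k$ is finite, $G$ is quasi-split. The space $\mathfrak e$ contains all relative root spaces $\mathfrak g_a$. Let $X\in\mathfrak g_a$ and $Y\in\mathfrak g_{-a}$, and choose $u\in U_a(k)$ with leading term $X$. The weight-zero component of $\operatorname{Ad}(u)Y$ is $[X,Y]$, so $[X,Y]\in\mathfrak e$. Again $\mathfrak e_{\bar k}$ contains all absolute root spaces and all coroots. ∎

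## 3. From fields to semilocal rings

**Proposition 3.1.** *Let $G$ be reductive over a Noetherian semilocal ring $R$, and let $E(R)\le\Gamma\le G(R)$. Suppose that $\operatorname{Spec}R$ is covered by open sets $\operatorname{Spec}R_f$, each carrying a closed subgroup $M\cong\mathrm{GL}_1(D)$ of $G_{R_f}$. Here $D$ is an associative $R_f$-algebra that is free of finite rank, and $M=1$ is allowed. Assume:*

- *(a) $G(A)=E(A)M(A)$ for every Artinian local $R_f$-algebra $A$;*
- *(b) every element of $M(R_f)$ that is $f$-adically close enough to $1$ lies in $\Gamma$.*

*Then $\Gamma=G(R)$, and $G(R)\to G(R/I)$ is onto for every ideal $I$.*

*Proof.* **Step 1: the hypotheses pass to $\bar R=R/I$ and the image of $\Gamma$.** Only (b) needs proof.

Multiply a basis of $D$ by a power of $f$ so that its $R$-span $\mathfrak a$ is closed under multiplication. Then $O=R\cdot1+\mathfrak a$ is a finite $R$-algebra, hence semilocal. The groups $O^\times\cap(1+f^n\mathfrak a)$ form a basis at $1$ in $M(R_f)$.

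They surject onto the corresponding groups for $\bar R$. Indeed, let $\mathfrak b=\ker(O\to D\otimes_R\bar R)$, and lift a given element to $x\in1+f^n\mathfrak a$. Then $x$ is a unit modulo $\mathfrak b$ and modulo $f^n\mathfrak a$, hence modulo their intersection. Units lift along surjections of semilocal rings, so we may choose $x\in O^\times$.

Thus each $\bar m\in M(\bar R_f)$ close to $1$ lifts to some $m\in M(R_f)$ close to $1$, and $m\in\Gamma$. The reduction of $m$ in $G(\bar R)$ is $\bar m$, since both lie in a congruence subgroup that injects into $G(\bar R_f)$.

By Step 1, the second assertion follows from the first. By Noetherian induction we may also assume that $R\ne0$ and that $\Gamma\to G(R/I)$ is onto for all $I\neq0$. It then suffices to find one ideal $I\ne0$ with $G(R,I)\subseteq\Gamma$.

Choose a minimal prime $\mathfrak p$ and a member $(f,M)$ of the cover with $f\notin\mathfrak p$. Put $A=R_{\mathfrak p}$, an Artinian local ring.

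**Step 2: $\mathfrak p$ is maximal.** Then $R=A\times R_1$. The ideal $I=A\times0$ lies in every $f^nR$. Hence $G(R,I)=E(A)M(A)\subseteq\Gamma$ by (a) and (b).

**Step 3: $\mathfrak p$ is not maximal.** Then $A$ has infinite residue field, and $J(R)\not\subseteq\mathfrak p$. We use the generic-element argument familiar from retract rationality (compare [Gi, GS]).

Apply (a) to the local ring of $G_A$ at its generic point. On some nonempty affine open $Y\subseteq G_A$ we obtain an identity
$$g=\alpha(g)\beta(g),\qquad \alpha\in E(\mathcal O(Y)),\quad\beta\in M(\mathcal O(Y)).\tag{1}$$
Rational points are dense in a reductive group over an infinite field, and $G$ is smooth. So there is a point $x\in Y(A)$. Put $a=\alpha(x)$ and $b=\beta(x)$. Replace $Y$, $\alpha(g)$ and $\beta(g)$ by
$$a^{-1}Yb^{-1},\qquad a^{-1}\alpha(agb),\qquad\beta(agb)b^{-1}.$$
Then (1) still holds, $1\in Y(A)$, and $\alpha(1)=\beta(1)=1$. Shrink $Y$ to the locus where a function $w$ on $G_A$ with $w(1)=1$ is invertible.

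All these data descend to $R_s$ for some $s\notin\mathfrak p$. We may take $s\in fJ(R)$.

Let $g\in G(R,s^NR)$ with $N$ large. Then $w(g)$ lies in the image of $1+s^{N-k}R$, where $k$ is independent of $N$ and $g$. Because $s\in J(R)$, it is a unit whose inverse lies in the same set. Thus $g$ is a point of $Y(R_s)$ close to $1$. By Lemma 2.1, $\alpha(g)\in E(R)$.

For any prescribed large $n$, taking $N$ large gives
$$m:=\alpha(g)^{-1}g\in G(R,s^nR)\subseteq G(R,f^nR).$$
The image of $m$ in $G(R_s)$ lies in $M(R_s)$. Since $M$ is closed and $s^nR_f\to R_s$ is injective, its image in $G(R_f)$ lies in $M(R_f)$. By (b), $m\in\Gamma$.

Hence $G(R,s^NR)\subseteq\Gamma$, and $s^NR\ne0$. ∎

**Proof of Theorem C(1).** We may assume that $R$ is Noetherian. The hypothesis and Lemma 2.2 give $G(A)=E(A)$ for all Artinian local $K$-algebras $A$. Apply Proposition 3.1 with $f=1$, $M=1$ and $\Gamma=E(R)$. ∎

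## 4. Patching along rational curves

Let $R$ be semilocal. Following [GS], let $R\langle t\rangle$ be the localization of $R[t]$ at the polynomials whose values at $0$ and $1$ are units. It is semilocal, with maximal ideals $(\mathfrak m,t)$ and $(\mathfrak m,t-1)$. We need a version of Quillen–Suslin patching for this ring.

**Lemma 4.1.** *Let $G$ have local isotropic rank $\ge2$ over a Noetherian semilocal ring $R$. Suppose that $\varphi\in G(R\langle t\rangle)$ becomes elementary over $R_{\mathfrak m}\langle t\rangle$ for every maximal ideal $\mathfrak m$. Then $\varphi(0)^{-1}\varphi(1)\in E_G(R)$.*

*Proof.* Replacing $\varphi$ by $\varphi(0)^{-1}\varphi$, assume $\varphi(0)=1$.

Consider pairs $(A,a)$, where $A$ is a Noetherian semilocal $R$-algebra and $a\in A$ is congruent to $0$ or $1$ modulo each maximal ideal. For such a pair, $\varphi(a)\in G(A)$ is defined. Call an open set $\Omega\subseteq\operatorname{Spec}R$ *good* if $\varphi(a)\in E_G(A)$ whenever $\operatorname{Spec}A$ maps into $\Omega$.

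Spreading out the hypothesis shows that every maximal ideal has a good neighbourhood. It suffices to prove that a union of two good sets $\Omega_0,\Omega_1$ is good, for then we can take $(A,a)=(R,1)$.

Let $(A,a)$ lie over $\Omega_0\cup\Omega_1$, and put $\psi(t)=\varphi(at)$. Partition $\operatorname{Max}A=X_0\sqcup X_1$ with $X_i$ over $\Omega_i$. We may assume that both parts are nonempty. Let $A_i$ be the semilocalization of $A$ at $X_i$. Goodness, applied to $(A_i\langle t\rangle,at)$, shows that $\psi$ is elementary over $A_i\langle t\rangle$.

So $\psi$ is defined and elementary on some $Y_i=\operatorname{Spec}A_{s_i}[t,1/q_i]$. Here $s_i$ lies in no ideal of $X_i$, and $q_i(0),q_i(1)\in A_{s_i}^\times$. We may arrange that $s_i$ lies in every ideal of $X_{1-i}$ and that $q_i(i)=1$.

The elements $s_0,s_1$ are comaximal. For large $N$, choose $b\in A$ with $b\equiv i\pmod{s_i^N}$ for $i=0,1$. Then $b\equiv1$ at $X_0$ and $b\equiv0$ at $X_1$, so $\psi(b)\in G(A)$ is defined.

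The value $q_i(b)$ is the image of some $c_i\in1+s_i^{N-k}A$, with $k$ independent of $N$. At $X_{1-i}$ we have $c_i\equiv1$, and at $X_i$ we have $c_i\equiv q_i(1-i)\ne0$. So $c_i$ is a unit, and $c_i^{-1}\in1+s_i^{N-k}A$.

Thus $t=b$ defines a point of $Y_i(A_{s_i})$ that tends to the point $t=i$ as $N\to\infty$. Also $\psi(i)^{-1}\psi(b)\in G(A,s_i^NA)$. By Lemma 2.1, for large $N$ this element is elementary for both $i=0$ and $i=1$. Hence $\varphi(a)=\psi(0)^{-1}\psi(1)$ is elementary. ∎

## 5. Input from fields

Let $D$ be a ring with involution $*$, let $\varepsilon=\pm1$, and put $\Lambda=\{a-\varepsilon a^*:a\in D\}$. A sesquilinear form $Q$ on a finitely generated projective right module $N$ defines
$$h(x,y)=Q(x,y)+\varepsilon Q(y,x)^*,\qquad q(x)=Q(x,x)+\Lambda .$$
We call $N$ a *quadratic module*, and always assume that $h$ is nondegenerate. The hyperbolic plane $\mathbb H(D)=e_+D\oplus e_-D$ has $h(e_+,e_-)=1$ and $q(e_+x+e_-y)=x^*y+\Lambda$.

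We write $\mathrm U(N)$ and $\mathrm{GU}(N)$ for the **identity components** of the isometry and similitude group schemes. We only consider cases where $\mathrm U(N)$ is a form of $\mathrm{GL}_m$ or $\mathrm{SO}_{2m}$. For a field $F$, let $G(F)^+$ be the subgroup generated by the $F$-points of the unipotent radicals of all parabolics.

The next lemma goes back to Dieudonné and Wall [W]. We give a proof valid in all characteristics.

**Lemma 5.1.** *Let $N$ be a quadratic module over a finite-dimensional division $F$-algebra $\Delta$, with a hyperbolic plane as an orthogonal summand. Let $M_0=\mathrm{GL}_1(\Delta)$ act diagonally on this plane. Then $\mathrm U(N)(F)=\mathrm U(N)(F)^+M_0(F)$.*

*Proof.* Write $N=\mathbb H(\Delta^r)\perp N_0$ with $N_0$ anisotropic and the given plane first. The diagonal groups of the $r$ planes are conjugate by elementary elements. By the Gauss decomposition it suffices to treat $g\in\mathrm U(N_0)(F)$.

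For $0\ne u\in N_0$ and $a\in q(u)$ we have $a\ne0$. Define the quasi-reflection $\rho_{u,a}(v)=v-ua^{-1}h(u,v)$ of $N_0$.

If $gv\ne v$, put $u=v-gv$ and $a=h(u,v)$. The equality $q(gv)=q(v)$ gives $a\in q(u)$. Moreover $\rho_{u,a}$ sends $v$ to $gv$ and fixes every vector fixed by $g$. By induction, $g$ is a product of quasi-reflections.

For $u\in N_0$ and $a\in q(u)$, consider the following Eichler transformations, where $v\in N_0$ and the other planes are fixed:
$$\begin{aligned}
T_+(u,a)&:\ e_+\mapsto e_+,& v&\mapsto v-\varepsilon e_+h(u,v),& e_-&\mapsto e_-+u-\varepsilon e_+a,\\
T_-(u,a)&:\ e_-\mapsto e_-,& v&\mapsto v-e_-h(u,v),& e_+&\mapsto e_++u-e_-a .
\end{aligned}$$
They lie in $\mathrm U(N)(F)^+$. Using $h(u,u)=a+\varepsilon a^*$, one finds that
$$T_+(ua^{-1},\,\cdot\,)\ T_-(u,a)\ T_+(\varepsilon u(a^*)^{-1},\,\cdot\,)$$
acts on $N_0$ as $\rho_{u,a}$, for any admissible values of the omitted parameters. So we may assume that $g$ is supported on the first plane.

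Write $ge_+=e_+x+e_-y$, so that $x^*y\in\Lambda$. There are three cases.

- If $x\ne0$, multiplying by $T_-(0,yx^{-1})$ and then by an element of $M_0(F)$ makes $g$ fix $e_+$. It is then some $T_+(0,a)$.
- If $x=0$ and $\Lambda\ne0$, multiplying by $T_+(0,a)$ with $a\neq0$ reduces to the first case.
- If $x=0$ and $\Lambda=0$, then $q$ is an ordinary quadratic form and $g$ is a reflection. This is impossible in the identity component. ∎

**Proposition 5.2.** *Let $G$ be a simply connected, absolutely almost simple group of isotropic rank $\ge2$ over a field $F$, of type $B$, $C$, $D_4$, $E$, $F$ or $G$. Then $G(F)=G(F)^+$.*

*Proof.* For all indices other than $E_{7,2}^{31}$, this is the field case of [GS, Cor. 6.11], whose list is reproduced in [V3, §1]. The case $E_{8,2}^{78}$ is due to Alsaody–Chernousov–Pianzola [ACP] and Thakur [T].

For $E_{7,2}^{31}$ we use two theorems.

- The group $G(F)$ is generated by the $F$-points of the derived groups of the standard Levi subgroups of semisimple relative rank one [PR].
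- In a simply connected, almost simple, isotropic group, the elements $R$-equivalent to $1$ form exactly the subgroup $G(F)^+$ [Gi, Thm 7.2].

Here the derived groups have types $D_5\times A_1$ and $D_6$, and the anisotropic factor $A_1$ lies in $D_6$. The factors $D_5$ and $D_6$ are spin groups of isotropic quadratic modules over a division algebra $\Delta$ of degree $1$ and $2$ respectively.

By Lemma 5.1, each of these spin groups is generated by its elementary subgroup and the $F$-points of the preimage of $M_0$. That preimage is $\{(x,t):\operatorname{Nrd}x=t^2\}$, which is $\mathbb G_m$ or $\mathrm{SL}_1(\Delta)\times\mathbb G_m$. Both are $R$-trivial, since $\mathrm{SL}_1(\Delta)$ is a quadric with a rational point. ∎

**Proof of Theorem C(2).** Every simply connected semisimple group is a finite étale Weil restriction of a group with almost simple geometric fibres [SGA3, XXIV, §5]. So (F3) and Proposition 5.2 give $K_1^G=1$ on fields.

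After descending $G$ to a Noetherian ring, Theorem C(1) gives $K_1^G=1$ on semilocal algebras. Thus $G^0(K)=G(K)$. The nilpotency bound follows from (F4), since $G^{\delta(K)}(K)=E_G(K)$. ∎

## 6. Types A and D

In this section $R$ is Noetherian and semilocal. The group $G$ is simply connected, has local isotropic rank $\ge2$, and has type $A_n$ ($n\ge2$) or $D_n$ ($n\ge5$). Let $H$ be its adjoint group.

### 6.1. Setup

By the classification of classical group schemes ([CF]; see also [V2, Lemma 9]), $G$ comes from an algebra $B$ with an involution $x\mapsto\bar x$ and an element $\ell$ such that $\ell+\bar\ell=1$.

- In type $A_n$, $B$ is Azumaya of degree $n+1$ over a quadratic étale $R$-algebra $Z$, and the involution is unitary.
- In type $D_n$, $B$ is Azumaya of degree $2n$ over $Z=R$, the involution is orthogonal, and $\ell$ defines a quadratic pair.

Let $V=B$ be the quadratic module with $\varepsilon=1$ and $Q(x,y)=\bar x\ell y$. Put $\mathrm U=\mathrm U(V)$ and $\mathrm{GU}=\mathrm{GU}(V)$, with multiplier $\mu(g)=\bar gg$.

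The map $G\to\mathrm U$ has trivial kernel in type $A$ and kernel $\boldsymbol\mu_2$ in type $D$. The map $\mathrm{GU}(R)\to H(R)$ is onto, because $\operatorname{Pic}Z=0$.

The vectors $e_+=(1,1)$ and $e_-=(\ell,\ell-1)$ identify $V\perp-V$ with $\mathbb H(B)$. The $e_-$-coordinate of $(x,x')$ is $x-x'$. Put
$$W=V\perp-V\perp\mathbb H(B)\cong\mathbb H(B^2).$$
Embed $\mathrm U$ in $\mathrm U_W=\mathrm U(W)$ through the first summand. Call an element of $\mathrm U$ *stably elementary* if it is elementary in $\mathrm U_W$.

By [V2, Thm 7], over each $R_{\mathfrak m}$, and hence over some $R_f$ with $f\notin\mathfrak m$, one of the following holds.

- **(L1)** $\mathrm U=\mathrm{GL}_r(D)$ with $r\ge3$, embedded in the standard way in $\mathrm U_W=\mathrm{GL}_{4r}(D)$.
- **(L2)** A hermitian Morita equivalence carries $V$ to $N=N_0\perp\mathbb H(D^r)$ with $r\ge2$.

In both cases $D$ is Azumaya over its centre, and we may take it free over $R_f$. Let $M=\mathrm{GL}_1(D)\subseteq\mathrm U_{R_f}$ act on the first coordinate in (L1), and on the first hyperbolic plane in (L2).

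### 6.2. Stability

**Lemma 6.1.** *For every Noetherian semilocal $R$-algebra $A$ and every ideal $I\subseteq A$, the map $\mathrm U(A)\to\mathrm U(A/I)$ is onto. Moreover $\mathrm U_W(A)=E_{\mathrm U_W}(A)\,\mathrm U(A)$.*

*Proof.* We check condition (a) of Proposition 3.1 for both $(\mathrm U,M)$ and $(\mathrm U_W,M)$.

Over a field, Morita equivalence reduces us to a division algebra $\Delta$. Either the group is some $\mathrm{GL}_j(\Delta)$ and $M$ contains a diagonal $\mathrm{GL}_1(\Delta)$, or $M$ contains the group $M_0$ of Lemma 5.1. In both cases (a) holds.

The Lie algebra of each group is spanned by $\operatorname{Lie}M$ and the image of the Lie algebra of the simply connected cover. Indeed, the cocharacter lattice of $\mathrm{GL}_m$ or $\mathrm{SO}_{2m}$ is generated by the coroots and any one standard basis vector, and geometrically $M$ supplies such a vector. Lemma 2.2 and induction on square-zero ideals now give (a) for Artinian local rings.

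Apply Proposition 3.1 over $A$, first with $\Gamma=\mathrm U(A)$ and then with $\Gamma=E_{\mathrm U_W}(A)\mathrm U(A)$. In the second case (b) holds because $\mathrm U$ is closed in $\mathrm U_W$ and $f^nA\to A_f$ is injective for large $n$. ∎

We use classical injective stability in the following form. Over a semilocal ring $D$, stabilization is injective on $K_1$ of $\mathrm{GL}_r(D)$ for $r\ge 2$ [Bs, Ch. V, §4]. It is also injective on $K_1$ of the isometry group of $N_0\perp\mathbb H(D^r)$ for $r\ge2$ [Y, Thm 1.1]. See [V2, Lemmas 10, 11].

**Proposition 6.2.** *Every stably elementary $u\in\mathrm U(R)$ is elementary.*

*Proof.* Over a semilocal $R_{\mathfrak m}$-algebra this follows from classical injective stability. In case (L2), note that the complement $-N\perp\mathbb H(N)$ of $N$ is an orthogonal summand of some $\mathbb H(D^j)$.

In general, put $R'=R\langle t\rangle$, $I=t(t-1)R'$ and $R''=R+I$. Then $R'/I=R\times R$. Since $R'=R''+R''t$, the ring $R''$ is semilocal, and it is Noetherian by the Eakin–Nagata theorem.

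By (F1), the pair $(1,u)$ lifts to some $e\in E_{\mathrm U_W}(R')$. By Lemma 6.1, it also lifts to some $v\in\mathrm U(R')$. Then
$$ev^{-1}\in\mathrm U_W(R',I)\subseteq\mathrm U_W(R'').$$
By Lemma 6.1, $ev^{-1}=e'w$ with $e'$ elementary and $w\in\mathrm U(R'')$. In particular $w(0)=w(1)$.

The element $\varphi=wv=e'^{-1}e$ of $\mathrm U(R')$ is stably elementary. Hence it is elementary over every $R_{\mathfrak m}\langle t\rangle$. By Lemma 4.1, $u=\varphi(0)^{-1}\varphi(1)$ is elementary. ∎

### 6.3. A Whitehead lemma for similitudes

Call $g\in\mathrm{GU}(R)$ *regular* if $g-\bar g$ is invertible. Equivalently, $g^2-\mu(g)$ is invertible.

**Lemma 6.3.** *Any $g_1,g_2\in\mathrm{GU}(R)$ can be multiplied by elements of $\mathrm U(R)$ so that $g_1$, $g_2$ and $g_2g_1$ are regular.*

*Proof.* By Lemma 6.1 with $I=J(R)$, we may assume that $R=k$ is a field. We must find such a pair with prescribed multipliers.

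Over $\bar k$, every fibre of $\mu$ contains a regular diagonal element. So if $k$ is infinite, the three conditions define nonempty open subsets of $\mathrm U\times\mathrm U$. Their intersection has a rational point.

Let $k$ be finite, and let $k_j$ be its extension of degree $j$. Put $m=n+1$ in type $A$ and $m=n$ in type $D$. By Morita equivalence and the classification of forms over finite fields, there are two possibilities.

- The form is hyperbolic, which includes the case $Z=k\times k$. Identify a Lagrangian with $k_m$. For $\lambda\in k_m^\times$ and any multiplier, take the similitude that acts on this Lagrangian by $\lambda$ and preserves a fixed complementary Lagrangian.
- The form is the transfer of the norm form of $k_{2m}/k_m$. Take the multiplications by those $\lambda\in k_{2m}^\times$ whose norm to $k_m$ lies in $k$. The multiplier is that norm.

In either case these elements form the group of $k$-points of a torus in $\mathrm{GU}$. Each fibre of $\mu$ in this group has at least $|k|^m-1\ge7$ elements. An element is regular if $\lambda^2\ne\mu$, so each fibre has at most two non-regular elements.

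Choose $g_1$ regular in this group. The conditions on $g_2$ and $g_2g_1$ then exclude at most four values of $g_2$. ∎

**Proposition 6.4.** *For all $g_1,g_2\in\mathrm{GU}(R)$, the commutator $[g_1,g_2]$ lies in $E_{\mathrm U}(R)$.*

*Proof.* Let $d(\mu)$ be the similitude $e_+\mapsto e_+$, $e_-\mapsto e_-\mu$ of $\mathbb H(B)$.

**The group $\mathcal A=K_1^{\mathrm{GU}(W)}(R)$ is abelian.** By the Gauss decomposition, it is generated by two diagonal copies of $B^\times$ and the elements $d(\mu)\perp d(\mu)$. These three subgroups commute with each other, and the third is abelian. The two copies of $B^\times$ are conjugate by an elementary element. So their images in $\mathcal A$ coincide, and this common image is abelian.

For $g,g'\in\mathrm{GU}(R)$ with the same multiplier $\mu$, let $\{g,g'\}\in\mathcal A$ be the class of $g\perp g'\perp d(\mu)$. This is a homomorphism on the group of such pairs.

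For $u\in\mathrm U(R)$, Proposition 6.2 says that $\{u,1\}=1$ exactly when $u\in E_{\mathrm U}(R)$. Conjugation by $\{g,g\}$ gives $\{gug^{-1},1\}=\{u,1\}$. So the image of $\mathrm U(R)$ in $\mathrm{GU}(R)/E_{\mathrm U}(R)$ is central. By Lemma 6.3 we may therefore assume that $g_1$, $g_2$ and $g_3=g_2g_1$ are regular.

**Claim.** *If $g$ is regular with multiplier $\mu$, then $\{g,\bar g\}$ is the class of $d(\mu)\perp d(\mu)$.*

Note that $\bar g=\mu g^{-1}$ also lies in $\mathrm{GU}(R)$ and has multiplier $\mu$. Consider the isometry $T=(g\perp\bar g)\,d(\mu)^{-1}$ of $V\perp-V=\mathbb H(B)$. Its first column is $(a,\gamma)$ for some $a\in B$, where
$$\gamma=g-\bar g\in\Lambda\cap B^\times .$$
This column is isotropic, so $\bar a\gamma\in\Lambda$. The group $\Lambda$ is stable under the involution and under $z\mapsto\bar yzy$. Taking $y=\gamma^{-1}$ shows that $\gamma^{-1}$ and $a\gamma^{-1}$ lie in $\Lambda$. Therefore the first two factors of
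$$\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix}\begin{pmatrix}1&(1-a)\gamma^{-1}\\0&1\end{pmatrix}T$$
are elementary isometries. The product is an isometry fixing $e_+$, so it is upper unitriangular with entry in $\Lambda$. Thus $T\perp1$ is elementary in $\mathrm U_W(R)$, which proves the claim.

Since $\bar g_3=\bar g_1\bar g_2$ and $\mu(g_3)=\mu(g_1)\mu(g_2)$, the claim gives
$$\{[g_1,g_2],1\}=\{g_1,\bar g_1\}\,\{g_2,\bar g_2\}\,\{g_3,\bar g_3\}^{-1}=1 .$$
By Proposition 6.2, $[g_1,g_2]\in E_{\mathrm U}(R)$. ∎

### 6.4. Lifting to the simply connected group

The commutator map of $G$ factors through a morphism $c\colon H\times H\to G$.

**Proposition 6.5.** *$c(H(R)\times H(R))\subseteq E_G(R)$.*

*Proof.* The image of $c(x_1,x_2)$ in $\mathrm U(R)$ is the commutator of lifts of $x_1,x_2$ to $\mathrm{GU}(R)$. It is elementary by Proposition 6.4. By (F3), this settles type $A$. In type $D$ we must remove a factor in $\boldsymbol\mu_2$.

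Consider the sections $y_0=(1,1)$ and $y_1=(x_1,x_2)$ of $H\times H$. Let $A$ be the semilocalization of $\mathcal O(H\times H)$ at the closed points of these sections. Applying the previous paragraph to the universal pair over $A$ gives
$$c=ze,\qquad z\in\boldsymbol\mu_2(A),\quad e\in E_G(A).$$

For each prime $\mathfrak p$ of $R$, the ring $A/\mathfrak pA$ is a domain, because $H\times H$ is smooth with geometrically connected fibres. Hence $z=\pm1$ in that ring. It follows that $z(y_1)\equiv z(y_0)$ modulo the nilradical of $R$. By Lemma 2.2, $z(y_1)z(y_0)^{-1}$ is elementary.

Also $z(y_0)=e(y_0)^{-1}$ is elementary. Hence so is $c(y_1)=z(y_1)e(y_1)$. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.** We may assume that $R$ is Noetherian. Every commutator in $G(R)$ is the image of a value of
$$c\colon G^{ad}(R)\times G^{ad}(R)\to G^{sc}(R).$$
By (F3), it suffices to show that these values are elementary.

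Write $G^{sc}$ as a finite étale Weil restriction of a group with almost simple geometric fibres. Finite algebras over $R$ are Noetherian and semilocal. By (F3), and after splitting the base into connected factors, we may assume that $G^{sc}$ has a fixed irreducible type.

Types $A_n$ and $D_n$ with $n\ge5$ in the latter case are covered by Proposition 6.5. In all other types, $G^{sc}(R)$ is elementary by Theorem C(2). ∎

**Proof of Theorem B.** Theorem A, applied to every semilocal $K$-algebra, gives $[G(K),G(K)]\subseteq G^0(K)$. By (F4), the $(d+1)$-st term of the lower central series of $G^0(K)$ lies in $G^d(K)=E_G(K)$. So $G^0(K)/E_G(K)$ is nilpotent of class at most $d$.

The $j$-th derived subgroup of any group lies in the $2^j$-th term of its lower central series. This gives the bound on the derived length. ∎
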